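\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Outer shape and topology under unknown noise]{Recovering outer shape and topology from sample clouds with unknown heavy tailed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
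Heavy tailed noise surrounds a sample from a geometric object with spurious components and cycles. We show that the outer shape of the object survives nonetheless. Let points be drawn from an arbitrary compactly supported distribution in $\R^d$ and perturbed by independent, spherically symmetric noise of unknown law, with no restriction on its size, tails or characteristic function. The law of the data then determines the unions of balls around the support, with their cavities filled, at all radii, up to one common shift of the radius. Neither the shift nor the filling can be avoided. Under a polynomial lower bound on the mass of balls, the minimax rate for estimating this filtration is $(\log\log n)^4/(\log n)^2$. When the support is a closed connected hypersurface, it is determined up to a parallel displacement, the minimax rate is $(\log\log n/\log n)^2$, and the ambient isotopy type is recovered almost surely for all large $n$. In the smooth case the displacement vanishes unless every normal line is a double normal. Both rates are the same as under known Gaussian noise.
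\end{abstract}

\maketitle

\section{Introduction}

\subsection{Heavy tailed noise and the recovery of topology}

Niyogi, Smale and Weinberger \cite{nsw08,nsw11} showed that the homology of a manifold can be computed from balls around a random sample, provided that the noise is bounded or Gaussian, and small compared with the reach. Heavy tails defeat the union of balls. Outlying points create components and cycles that do not go away as the sample grows, a phenomenon called \emph{topological crackle} \cite{abw,oa}. Thomas and Owada \cite{to} proved functional strong laws of large numbers for the Euler characteristic of the crackle of a spherically symmetric distribution, and Owada and Wei \cite{ow} treated its Betti numbers. These theorems describe the obstruction. They leave open the question that motivates them: can the topology be recovered in spite of such noise?

We study this question for i.i.d.\ observations
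\begin{equation}\label{e:model}
X_j=Y_j+Z_j\in\R^d,\qquad j=1,\dots,n,\quad d\ge2 .
\end{equation}
The signal $Y_j$ has an unknown law with compact support $K$. The noise $Z_j$ is independent of $Y_j$, and all we know about its law is that it is spherically symmetric. It may be much larger than $K$, it may have no moments, and its characteristic function may vanish outside a tiny ball.

Something must be lost in this generality. Take the example with which \cite{to} opens, a circle in the plane with Cauchy noise, and let the noise be additive. If $Y$ and $Y'$ are uniform on concentric circles and $Z$ is Cauchy, then the sum $Y+Y'+Z$ can be read with either circle as the signal. So the radius cannot be identified. Replacing one of the circles by a disk shows that the hole cannot be identified either, unless the support is known to be a curve.

\subsection{Topological crackle and outer shape}

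Let $F_t(K)$ be the union of the closed balls of radius $t$ centered in $K$, with all cavities filled. We prove that once these two losses are allowed for, every shape can be recovered.

\begin{itemize}
\item For \emph{every} compactly supported signal, the law of $X_1$ determines the filtration $(F_t(K))_{t\ge 0}$ up to a shift of $t$ (Theorem \ref{t:id}).
\item If balls centered in $K$ have polynomially bounded mass from below, this filtration can be estimated, at radii bounded away from zero, at the exact minimax rate $(\log\log n)^4/(\log n)^2$ (Theorem \ref{t:rate}).
\item A closed connected hypersurface, such as a surface in $\R^3$, is determined up to a parallel displacement. In the smooth case it is determined exactly if one of its normal lines is normal at only one point (Theorem \ref{t:hyp}).
\item The ambient isotopy type of such a hypersurface, and hence its homology and Euler characteristic, is recovered almost surely for all large $n$. The minimax rate improves to $(\log\log n/\log n)^2$ (Theorem \ref{t:hyprate}).
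\end{itemize}

Most earlier work on large noise assumes that its law is known, or at least Gaussian. For known noise, Balakrishnan et al.\ \cite{brssw} recover homology by deconvolution; see also \cite{ccdm}. For Gaussian noise, Genovese et al.\ \cite{gpvw} estimate possibly noncompact manifolds, Brunel, Klusowski and Yang \cite{bky} estimate convex bodies, and Fefferman et al.\ \cite{filn} fit manifolds that lie on the boundary of their convex hull. In dimension one, Delaigle and Hall \cite{dh} allow unknown symmetric noise if the signal has no symmetric component.

The closest results are those of Gassiat, Le Corff and Leh\'ericy \cite{gll} and of Capitao-Miniconi, Gassiat and Leh\'ericy \cite{cgl}. They allow unknown noise that splits into two independent blocks of coordinates. Under a dependence condition on the signal and a moment bound on the noise, \cite{cgl} estimates a compact support in Hausdorff distance at rate $1/\log n$, up to powers of $\log\log n$. A spherically symmetric law splits in this way only if it is Gaussian, so those results do not apply to the distributions that produce crackle. Our loss ignores very small radii, and our rates should not be compared directly with theirs.

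\subsection{Organization of the paper}

Section \ref{s:prelim} introduces the loss, the classes of models and the estimators. Section \ref{s:general} treats arbitrary supports, Section \ref{s:hyp} treats hypersurfaces, and Section \ref{s:proof} contains all proofs.

The proofs eliminate the noise by comparing two frequencies of equal length. We continue the resulting identity to imaginary frequencies, where it becomes an identity between potentials of the signals, and then carry it from infinity into the concavities of the supports. There it says that two positive measures on a half-line have the same Laplace transform. The left endpoints of these measures are sums of distances to the supports, and positivity allows them to be located to within the square of the nominal resolution.

Several ingredients have precedents. Eliminating an unknown filter by a cross relation is standard in blind channel identification \cite{xltk} and is related to blur invariants \cite{fsbz}; in \cite{gll} such a relation is combined with analytic continuation. Reading distances from the decay of potentials goes back to Varadhan \cite{varadhan} and is related to the enclosure method \cite{ikehata}. Propagating smallness from infinity is a standard tool in inverse problems \cite{isakov}. The endpoint estimate is a classical argument from the moment problem. The lower bounds use moment matching as in \cite{wy} and corrugated manifolds as in \cite{gpvw}.

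Finally, we mention what is not done here. The estimators are not computationally efficient. The noise is additive, whereas in \cite{nsw11} it is confined to the normal spaces. We do not obtain a rate for the shift in the cases where it is identifiable.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $B(x,t)$ and $\bar B(x,t)$ for open and closed balls, $\omega_d$ for the volume of $B(0,1)$, and $d\theta$ for the uniform probability measure on $S^{d-1}$. The Fourier transform is $\hat\mu(\xi)=\int e^{i\ip{\xi}{y}}\mu(dy)$. A \emph{model} is a pair $(\mu,\nu)$ of probability measures on $\R^d$ such that $\mu$ has compact support $K$ and $\nu$ is invariant under orthogonal maps. The observations \eqref{e:model} have law $P=\mu*\nu$. For two models we use the notation $K_i$, $P_i$, $i=1,2$.

For a non-empty compact set $K$, let $\rho_K(x)$ be the distance from $x$ to $K$. For $t\ge0$, define
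\[
D_t(K):=\text{the unbounded component of }\{\rho_K>t\},\qquad F_t(K):=\R^d\setminus D_t(K).
\]
Thus $D_t(K)$ is the set of positions that the center of a closed ball of radius $t$ can reach from infinity without the ball touching $K$.

\begin{definition}\label{d:loss}
For $a>0$, the loss $\ell_a(K_1,K_2)$ is the infimum of those $\delta\ge0$ for which there is $r\in\R$ such that
\begin{equation}\label{e:interleave}
F_s(K_1)\subset F_{t+\delta}(K_2),\quad F_t(K_2)\subset F_{s+\delta}(K_1)\qquad\text{for all } s,t\ge a \text{ with } t-s=r .
\end{equation}
\end{definition}

In other words, the two filtrations are $\delta$-interleaved after a shift by $r$. By the algebraic stability theorem \cite{cdgo}, the persistence diagrams of the shifted filtrations are then within bottleneck distance $\delta$. Let $h_K(\theta)=\max_{y\in K}\ip{\theta}{y}$, $\theta\in S^{d-1}$, and write $\osc$ for the supremum minus the infimum of a function. Since $h_{F_t(K)}=h_K+t$, we have, for $K_i\subset\bar B(0,L_i)$,
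\begin{equation}\label{e:loss.bounds}
\tfrac12\osc(h_{K_1}-h_{K_2})\le \ell_a(K_1,K_2)\le L_1+L_2 .
\end{equation}

By a \emph{hypersurface} we mean a compact $C^1$ submanifold $M\subset\R^d$ of dimension $d-1$, without boundary and with positive reach, none of whose components encloses another. The last condition holds if $M$ is connected, and it implies $M=\partial D_0(M)$. Let $\mathbf n(y)$ be the unit normal pointing into $D_0(M)$. We use the following standard facts \cite[Theorems 4.8 and 4.18]{federer}. The reach of $M$ is at least $\tau$ if and only if
\begin{equation}\label{e:federer}
|\ip{y'-y}{\mathbf n(y)}|\le \|y'-y\|^2/(2\tau),\qquad y,y'\in M .
\end{equation}
In that case $y$ is the unique point of $M$ nearest to $y+s\mathbf n(y)$ when $|s|<\tau$, and on $\{\rho_M<\tau/2\}$ the signed distance to $M$ has a unit gradient with Lipschitz constant at most $2/\tau$.

For an integer $L\ge1$, let $\cS(L)$ be the class of models with the following two properties.
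\begin{description}
\item[S1] $K\subset\bar B(0,L)$ and $\nu\{z:\|z\|>L\}\le1/4$.
\item[S2] $\mu(B(x,s))\ge s^L/L$ for all $x\in K$ and $0<s\le1$.
\end{description}
Let $\cH(L)$ be the class of models in $\cS(L)$ with two further properties.
\begin{description}
\item[H1] $K$ is a hypersurface with reach at least $1/L$.
\item[H2] $s^{d-1}/L\le\mu(B(x,s))\le Ls^{d-1}$ for all $x\in K$ and $0<s\le1$.
\end{description}
The classes increase with $L$. Every spherically symmetric noise satisfies \textbf{(S1)} for large $L$. Condition \textbf{(S2)} is the usual standardness assumption of support estimation; it allows solids, manifolds of any dimension, polyhedra and self-similar fractals. Condition \textbf{(H2)} holds for large $L$ if $\mu$ has a density on $K$ that is bounded and bounded away from zero.

We compare laws by the Hilbert norm
\[
\|Q\|_*^2:=\omega_d^{-1}\int_{B(0,1)}|\hat Q(\xi)|^2\,d\xi .
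\]
For each $L$, fix a list of countably many models in $\cS(L)$ whose laws $P$ are dense, for this norm, among the laws of all models in $\cS(L)$. Let $\P_n$ be the empirical measure of the data. Find the smallest $L\le n$ whose list contains a model with $\|P-\P_n\|_*<n^{-1/4}$, and let $\widehat K_n$ be the support of the first such model. If there is none, let $\widehat K_n=S^{d-1}$. Define $\widehat M_n$ in the same way from the classes $\cH(L)$. Neither estimator uses $L$, $a$ or the noise law. Throughout, we put
\[
b_n:=\frac{\log\log n}{\log n}.
\]

\section{Arbitrary support case}\label{s:general}

Our first theorem places no condition on the signal other than compact support.

\begin{theorem}\label{t:id}
Suppose that two models satisfy $\mu_1*\nu_1=\mu_2*\nu_2$. Then, after interchanging the indices if necessary, there is $r\ge0$ such that
\begin{equation}\label{e:id}
F_t(K_1)=F_{t+r}(K_2)\qquad\text{for all }t\ge0 .
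\end{equation}
\end{theorem}

In particular, the persistent homology and the Euler characteristic process of the filled union of balls are determined by the law of the data, up to a shift of time. The corresponding statement for convex hulls follows from the Titchmarsh--Lions theorem on supports of convolutions. The point of Theorem \ref{t:id} is that it also reaches every concavity and tunnel that is open to the outside.

\begin{example}\label{ex:sharp}
Let $(\mu_2,\nu)$ be any model and let $\sigma$ be uniform on $\bar B(0,r)$. The models $(\mu_2*\sigma,\nu)$ and $(\mu_2,\sigma*\nu)$ produce the same data, and $K_1=K_2+\bar B(0,r)$. Hence every shift occurs, for every $K_2$. Moreover, $K_1$ has no cavities when $r$ is large, so the filling cannot be omitted.

On the other hand, if $r>0$ in \eqref{e:id}, then every boundary point of $F_0(K_1)$ lies in a closed ball of radius $r$ contained in $F_0(K_1)$. This fails at a convex corner. So if $K_1$ and $K_2$ are both finite unions of simplices, solid or not, then $r=0$.
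\end{example}

The next theorem gives the exact rate of recovery. We denote the standard Gaussian law on $\R^d$ by $\gamma$.

\begin{theorem}\label{t:rate}
\textup{(i)} For every $L$ and $a>0$, there are $C$ and $n_0$ such that, for all models in $\cS(L)$ and $n\ge n_0$,
\[
\P\big(\ell_a(\widehat K_n,K)>Cb_n^2(\log\log n)^2\big)\le e^{-\sqrt n/8}.
\]
Consequently, $\ell_a(\widehat K_n,K)=O(b_n^2(\log\log n)^2)$ almost surely, and in expectation uniformly over $\cS(L)$.

\textup{(ii)} Let $\nu=\gamma*\nu_0$, where $\nu_0$ is any spherically symmetric law. There is $c>0$ such that, for all large $L$ and $n$, all $a>0$ and every estimator $\widetilde K_n$,
\[
\sup_{\mu:\,(\mu,\nu)\in\cS(L)}\E\big[\ell_a(\widetilde K_n,K)\big]\ge c\,b_n^2(\log\log n)^2 .
\]
\end{theorem}

In (ii) the noise is known to the estimator, and it may be Gaussian or arbitrarily heavy tailed. For this loss, therefore, neither heavy tails nor ignorance of the noise worsens the rate available under known Gaussian noise.

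\section{Hypersurface case}\label{s:hyp}

If the support is known to be a hypersurface, filling loses no information, and the shift turns out to preserve the topology.

\begin{theorem}\label{t:hyp}
Suppose that two models satisfy $\mu_1*\nu_1=\mu_2*\nu_2$ and that their supports are hypersurfaces $M_1$ and $M_2$.

\textup{(i)} After interchanging the indices if necessary, there is $r\ge0$ such that $y\mapsto y+r\mathbf n(y)$ is a homeomorphism of $M_2$ onto $M_1$. Moreover, $M_1$ and $M_2$ are ambient isotopic.

\textup{(ii)} Suppose in addition that both hypersurfaces are $C^\infty$, that both signals have positive $C^\infty$ densities, and that some line is normal to $M_1$ at exactly one point. Then $\mu_1=\mu_2$ and $\nu_1=\nu_2$.
\end{theorem}

For a convex hypersurface, the condition on normal lines says that it does not have constant width.

\begin{theorem}\label{t:hyprate}
\textup{(i)} For every $L$ and $a>0$, there are $C$ and $n_0$ such that, for all models in $\cH(L)$ and $n\ge n_0$,
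\[
\P\big(\widehat M_n\text{ is ambient isotopic to }K\text{ and }\ell_a(\widehat M_n,K)\le Cb_n^2\big)\ge1-e^{-\sqrt n/8}.
\]
Consequently, this event almost surely occurs for all large $n$, and $\E[\ell_a(\widehat M_n,K)]=O(b_n^2)$ uniformly over $\cH(L)$. If $L$ is known, the isotopy type can be estimated with error probability at most $e^{-cn}$ for large $n$, where $c=c(d,L)>0$.

\textup{(ii)} Theorem \ref{t:rate} \textup{(ii)} holds with $\cH(L)$ in place of $\cS(L)$ and with the lower bound $c\,b_n^2$.
\end{theorem}

For instance, the genus and the knot type of a surface in $\R^3$ can be recovered under Cauchy noise of any scale, without knowing that the noise is Cauchy. The following example shows that spheres are not the only hypersurfaces for which the shift is ambiguous.

\begin{example}\label{ex:tube}
Let $d=4$ and $0\le s<1$. Let $\mu_s$ be the law of $\big((1+s\cos\varphi)\theta,\ s\sin\varphi\big)$, where $\theta$ is uniform on $S^2$ and $\varphi$ is independent of $\theta$ with density $(1+s\cos\varphi)/(2\pi)$ on $[0,2\pi]$. For $s>0$ the support is a hypersurface diffeomorphic to $S^2\times S^1$. Writing $\xi=(\xi',\xi_4)$, we have
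\[
\hat\mu_s(\xi)=\int_0^{2\pi}\frac{\sin\big(\|\xi'\|(1+s\cos\varphi)\big)}{\|\xi'\|}\,e^{i\xi_4s\sin\varphi}\,\frac{d\varphi}{2\pi}=\frac{\sin\|\xi'\|}{\|\xi'\|}\,J_0(s\|\xi\|),
\]
where $J_0$ is the Bessel function. Only the radial factor depends on $s$. By Proposition \ref{p:key} (i) below, any two of the $\mu_s$ produce the same data under suitable noises. Since $\mu_0$ is supported on a two-dimensional sphere, Theorem \ref{t:hyp} (i) really needs both supports to be hypersurfaces.
\end{example}

\section{Proofs of main theorems}\label{s:proof}

In this section, $C^*$ and $c^*$ are positive constants that depend only on $d$, $L$ and $a$, and whose values may change at each occurrence. Since $\ell_a$ is non-increasing in $a$, we assume $a\le1/(4L)$ in all upper bounds. We consider two signals supported in $\bar B(0,L)$ and put
\[
\rho_i:=\rho_{K_i},\qquad \psi:=\rho_2-\rho_1,\qquad W:=\mu_1\otimes\mu_2-\mu_2\otimes\mu_1 .
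\]
For $z\in\C$ and $\theta,\theta'\in S^{d-1}$, define
\[
\Gamma(z;\theta,\theta'):=\int e^{z(\ip{\theta}{y}+\ip{\theta'}{y'})}\,W(dy,dy').
\]
We regard $\Gamma(z)$ as an entire function with values in $L^2(S^{d-1}\times S^{d-1})$, whose norm is written $\|\cdot\|_2$.

Let $\varpi(ds)=(s^2-1)^{(d-3)/2}ds$ on $(1,\infty)$. For $\kappa\ge1$ and $x\neq0$, put
\begin{equation}\label{e:V}
V_\kappa(x):=\int_1^\infty e^{-\kappa s\|x\|}\,\varpi(ds).
\end{equation}
By the usual integral formula for the modified Bessel function of the second kind of order $d/2-1$, this is a positive multiple of the decaying fundamental solution of $\kappa^2-\Delta$. Finally, let
\[
U_{i}^\kappa:=V_\kappa*\mu_i,\qquad \Phi_\kappa(x,x'):=U_1^\kappa(x)U_2^\kappa(x')-U_2^\kappa(x)U_1^\kappa(x').
\]
The next proposition removes the noise from the problem. All of the main theorems rest on it.

\begin{proposition}\label{p:key}
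\textup{(i)} There are spherically symmetric laws $\nu_1,\nu_2$ with $\mu_1*\nu_1=\mu_2*\nu_2$ if and only if $\Gamma\equiv0$. In this case, $\Phi_\kappa(x,x')=0$ for all $\kappa\ge1$ and $x,x'\in D_0(K_1\cup K_2)$.

\textup{(ii)} If two models satisfy \textup{\textbf{(S1)}} and $\|P_1-P_2\|_*\le N^{-N}$ for a positive integer $N$, then
\[
|\Phi_\kappa(x,x')|\le C^*e^{-c^*N}\qquad\text{for all } 1\le\kappa\le c^*N\text{ and }x,x'\in\overline{D_a(K_1\cup K_2)} .
\]
\end{proposition}

\begin{proof}
In (ii) we may assume that $N$ is large, because $\Phi_\kappa$ is bounded by $C^*$ on the set in question.

\emph{Step 1: small real frequencies.} Write $\hat\nu_i(\xi)=\phi_i(\|\xi\|)$. For $k\ge0$,
\begin{equation}\label{e:cross}
\phi_1(k)\phi_2(k)\,\Gamma(ik;\theta,\theta')=\hat P_1(k\theta)\hat P_2(k\theta')-\hat P_2(k\theta)\hat P_1(k\theta').
\end{equation}
If $P_1=P_2$, then $\Gamma(ik)=0$ for small $k$, and so $\Gamma\equiv0$. Conversely, if $\Gamma\equiv0$, integrating $\Gamma(ik;\theta,\theta')=0$ over $\theta'$ gives $\mu_1*\bar\mu_2=\mu_2*\bar\mu_1$, where $\bar\mu_i$ is the average of $\mu_i$ over all rotations. This proves the equivalence in (i).

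Under \textbf{(S1)}, we have $\phi_i(k)\ge\frac34\cos\frac12-\frac14\ge\frac14$ on $I:=[1/(4L),1/(2L)]$. The right side of \eqref{e:cross} is bounded in modulus by $|\hat P_1-\hat P_2|(k\theta)+|\hat P_1-\hat P_2|(k\theta')$. Hence
\begin{equation}\label{e:low}
\int_I\|\Gamma(ik)\|_2^2\,dk\le C^*\|P_1-P_2\|_*^2 .
\end{equation}

\emph{Step 2: continuation in frequency.} Let $\Gamma_N$ be the sum of the terms of degree less than $N$ in the Taylor series of $\Gamma$ at $0$. The $j$th coefficient has norm at most $2(2L)^j/j!$, so
\[
\|\Gamma(z)-\Gamma_N(z)\|_2\le(C^*|z|/N)^N,\qquad |z|\le N .
\]
With \eqref{e:low}, this shows that $k\mapsto\Gamma_N(ik)$ has norm at most $(C^*/N)^N$ in $L^2(I)$. Expand it in the orthonormal Legendre polynomials of $I$. The one of degree $j$ is bounded by $(C^*|z|)^{j+1}$ at any complex $z$ with $|z|\ge1$. It follows that
\begin{equation}\label{e:high}
\|\Gamma(\kappa)\|_2\le(C^*\kappa/N)^N,\qquad 1\le\kappa\le N .
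\end{equation}

\emph{Step 3: distant points.} Suppose that $\Delta u=\kappa^2u$ near $\bar B(0,4L)$ and that $|u|\le1$ on this ball. Let $u_l$ be the projection of $u$ onto spherical harmonics of degree $l$. Separation of variables gives
\[
u_l(y)=m_l(\kappa\|y\|)H_l(y),\qquad m_l(s):=\sum_{j\ge0}\frac{(s/2)^{2j}}{j!\,(l+d/2)_j},
\]
where $H_l$ is a homogeneous harmonic polynomial of degree $l$ and $(\cdot)_j$ is the rising factorial. The function $m_l$ is increasing on $[0,\infty)$ and $m_l(0)=1$. Restricting to the sphere of radius $4L$, we get
\[
\|H_l\|_{L^2(d\theta)}\le(4L)^{-l}/m_l(4\kappa L).
\]
The supremum of a spherical harmonic is at most its $L^2$ norm times the square root of the dimension of its space, and this dimension is polynomial in $l$. Therefore $|u_l|\le C^*2^{-l}$ on $\bar B(0,L)$, and $u=\sum_lu_l$ there. By the Funk--Hecke formula,
\[
u_l(y)=\int e^{\kappa\ip{\theta}{y}}g_l(\theta)\,d\theta,\qquad g_l:=(d/2)_l\,(2/\kappa)^lH_l,\qquad \|g_l\|_{L^2(d\theta)}\le\Big(\frac{l+d}{\kappa}\Big)^l .
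\]

Let $u'$ be another function with the same properties as $u$. Then $\int u_l\otimes u'_{l'}\,dW$ is the integral of $\Gamma(\kappa)$ against $g_l\otimes g'_{l'}$. If $\Gamma\equiv0$, we conclude that $\int u\otimes u'\,dW=0$. In case (ii), we truncate both series at degree $N/4$ and use \eqref{e:high} to obtain
\[
\Big|\int u\otimes u'\,dW\Big|\le N^2\Big(\frac N\kappa\Big)^{N/2}\Big(\frac{C^*\kappa}N\Big)^N+C^*2^{-N/4}\le C^*e^{-N/6},\qquad 1\le\kappa\le c^*N .
\]
If $\|x\|,\|x'\|\ge5L$, this applies to fixed multiples of $u=V_\kappa(x-\cdot)$ and $u'=V_\kappa(x'-\cdot)$. For such points, $\Phi_\kappa(x,x')$ thus vanishes in case (i) and is at most $C^*e^{-N/6}$ in modulus in case (ii). Since $\Phi_\kappa$ is real analytic on the connected set $D_0(K_1\cup K_2)^2$, part (i) is proved.

\emph{Step 4: continuation in space.} Put $E=D_a(K_1\cup K_2)$ and $\eta=a/20$. Let $x\in E$ and $y\in K_1\cup K_2$, and let $w\in\C^d$ have norm less than $4\eta$. The vector $\zeta=x+w-y$ satisfies $\operatorname{Re}\sum_j\zeta_j^2\ge a^2/4$, so the principal square root of $\sum_j\zeta_j^2$ has real part at least $a/2$. By \eqref{e:V}, $U_i^\kappa$ extends holomorphically to the complex ball of radius $4\eta$ around $x$, and it is bounded there by $C^*$, uniformly in $\kappa\ge1$.

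If $G$ is holomorphic and bounded by $1$ on this complex ball, then for the real balls
\begin{equation}\label{e:three}
\sup_{B(x,3\eta)}|G|\le\Big(\sup_{B(x,\eta)}|G|\Big)^{\vartheta},
\end{equation}
with an absolute constant $\vartheta\in(0,1)$. This is the two-constants theorem, applied on the complexification of each real line through $x$.

A point of $E\cap B(0,6L)$ can be joined to the sphere of radius $6L$ by a path in $E\cap\bar B(0,6L)$. A maximal $\eta$-separated subset of this path has at most $C^*$ points. Hence the ends of the path are linked by a chain of at most $C^*$ points of $E$ with consecutive distances at most $2\eta$. We apply \eqref{e:three} along such a chain to $\Phi_\kappa(\cdot,x')/C^*$ with $\|x'\|\ge5L$, and then along a second chain to $\Phi_\kappa(x,\cdot)/C^*$ with $x\in E$. This gives (ii) on $E$, and on its closure by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{t:id}}

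The following lemma turns information about $\psi$ into an interleaving. It is valid for every $a\ge0$.

\begin{lemma}\label{l:geom}
Let $E$ be an open set with bounded complement such that $\min(\rho_1,\rho_2)\le a$ on $\partial E$ and $|\psi-r|\le\delta$ on $\overline E$. Then \eqref{e:interleave} holds.
\end{lemma}

\begin{proof}
Let $s,t\ge a$ with $t-s=r$. At a point of $\partial E$, either $\rho_2\le t$, or $\rho_1\le s$ and then $\rho_2\le t+\delta$. The connected unbounded set $D_{t+\delta}(K_2)$ therefore misses $\partial E$ and lies in $E$. On this set $\rho_1\ge\rho_2-r-\delta>s$, so it lies in $D_s(K_1)$. This is the first inclusion in \eqref{e:interleave}, and the second follows by symmetry.
\end{proof}

For $x,x'\notin K_1\cup K_2$, let $\lambda$ and $\lambda'$ be the images of $\mu_2\otimes\mu_1\otimes\varpi\otimes\varpi$ and $\mu_1\otimes\mu_2\otimes\varpi\otimes\varpi$, respectively, under the map
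\[
(y,y',s,s')\mapsto s\|x-y\|+s'\|x'-y'\| .
\]
These are positive measures on a half-line, and \eqref{e:V} gives
\begin{equation}\label{e:laplace}
\Phi_\kappa(x,x')=\int e^{-\kappa t}\,(\lambda'-\lambda)(dt).
\end{equation}
The left endpoints of their supports are
\begin{equation}\label{e:ends}
t_*:=\rho_2(x)+\rho_1(x')\qquad\text{and}\qquad \rho_1(x)+\rho_2(x')=t_*+\psi(x')-\psi(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:id}]
Let $x,x'\in E:=D_0(K_1\cup K_2)$. By Proposition \ref{p:key} (i) and \eqref{e:laplace}, $\lambda$ and $\lambda'$ have the same Laplace transform on $[1,\infty)$, so they are equal. By \eqref{e:ends}, $\psi$ is a constant $r$ on $E$. Interchange the indices if $r<0$, and apply Lemma \ref{l:geom} with $a=\delta=0$.
\end{proof}

Note that this proof uses only that $\Gamma\equiv0$.

\subsection{Proof of Theorem \ref{t:rate} (i)}

We need a stable way of locating the endpoint of a positive measure from its Laplace transform.

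\begin{lemma}\label{l:edge}
Let $A\ge1$, $\beta>0$, $N\ge2$ and $0<\varepsilon\le A$. Let $\lambda$ and $\lambda'$ be positive measures on $[0,\infty)$ and $[\varepsilon,\infty)$, respectively. Suppose that $\int e^{-t}\lambda(dt)\le A$, that $\lambda[0,h]\ge h^\beta/A$ for $0<h\le1$, and that
\[
\Big|\int e^{-\kappa t}(\lambda-\lambda')(dt)\Big|\le A^\kappa e^{-N/A}\qquad\text{for all integers }1\le\kappa\le N/A .
\]
Then $\varepsilon\le C(\log N/N)^2$. If in addition $\lambda[0,h]\le Ah^\beta$ for $0<h\le1$, then $\varepsilon\le CN^{-2}$. The constant $C$ depends only on $A$ and $\beta$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Put $z=e^{-t}$. For positive integers $m$ and $J$, define a polynomial $Q$ of degree $J(m-1)$ by
\[
Q(\cos^2\varphi)=\Big(\frac{\sin m\varphi}{m\sin\varphi}\Big)^{2J}.
\]
For $0\le z<1$, it satisfies
\begin{equation}\label{e:Q}
0\le Q(z)\le\min\big\{1,(m^2(1-z))^{-J}\big\},\qquad Q(z)\ge\tfrac14\ \text{ if }1-z\le(Jm^2)^{-1}.
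\end{equation}
The last bound follows from $\sin m\varphi/(m\sin\varphi)\ge1-(m\varphi)^2/6$ and $\varphi\le\frac\pi2\sin\varphi$ for $0<\varphi\le\pi/2$.

The polynomial $p(z)=z(z-e^{-\varepsilon})Q(z)$ has degree at most $Jm+1$ and no constant term. It is bounded by $1$ on $[0,1]$, so the sum of the moduli of its coefficients is at most $C^{Jm}$. It is also non-positive for $t\ge\varepsilon$. Take $m=\lfloor c_1N/J\rfloor$ with $c_1=c_1(A)\in(0,1)$ sufficiently small. Then
\[
\int p\,d\lambda\le\int p\,d(\lambda-\lambda')\le e^{-N/(2A)} .
\]
With $S:=\int zQ\,d\lambda$, this says that
\begin{equation}\label{e:edge}
(1-e^{-\varepsilon})S\le\int z(1-z)Q\,d\lambda+e^{-N/(2A)} .
\end{equation}
By \eqref{e:Q} and the lower bound on $\lambda$, we have $S\ge(Jm^2)^{-\beta}/C\ge N^{-2\beta}/C$.

For the first assertion, let $J=\lceil(\beta+1)\log N\rceil$. Then $Q\le N^{-2\beta-2}$ wherever $1-z\ge e^2m^{-2}$. The integral in \eqref{e:edge} is thus at most $e^2m^{-2}S+AN^{-2\beta-2}$. Dividing by $S$ gives $1-e^{-\varepsilon}\le Cm^{-2}\le C(\log N/N)^2$.

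For the second assertion, let $J=\lceil\beta\rceil+2$. We split the integral in \eqref{e:edge} over $[0,m^{-2}]$, dyadic intervals up to $1$, and $(1,\infty)$. By \eqref{e:Q} and the upper bounds on $\lambda$, it is at most
\[
Cm^{-2\beta-2}\sum_{j\ge0}2^{j(\beta+1-J)}+Cm^{-2J}\le CN^{-2\beta-2}.
\]
Dividing by $S$ gives $1-e^{-\varepsilon}\le CN^{-2}$. Since $\varepsilon\le A$, both assertions follow.
\end{proof}

We also use an elementary remark. If a compact set $\Sigma$ meets every segment from $x$ to a point of $K_1\cup K_2$, then $\rho_i(x)=\min_{w\in\Sigma}(\|x-w\|+\rho_i(w))$ for $i=1,2$. Hence
\begin{equation}\label{e:outward}
\min_\Sigma\psi\le\psi(x)\le\max_\Sigma\psi .
\end{equation}

\begin{proposition}\label{p:stab}
If two models in $\cS(L)$ satisfy $\|P_1-P_2\|_*\le N^{-N}$ with $N\ge2$, then the oscillation of $\psi$ on $\overline{D_a(K_1\cup K_2)}$ is at most $C^*(\log N/N)^2$. The same bound holds for $\ell_a(K_1,K_2)$.
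\end{proposition}

\begin{proof}
Put $E=D_a(K_1\cup K_2)$, and let $x,x'\in\overline E\cap\bar B(0,3L)$ with $\varepsilon:=\psi(x')-\psi(x)>0$. Translate the measures in \eqref{e:laplace} by $-t_*$, noting that $t_*\le8L$ and $\varepsilon\le4L$. By Proposition \ref{p:key} (ii), their Laplace transforms are as close as Lemma \ref{l:edge} requires, with $A=C^*$, and the bound on $\int e^{-t}\lambda(dt)$ follows from $\rho_i\ge a$ on $\overline E$.

Restrict $y$ and $y'$ to balls of radius $c^*h$ around points of $K_2$ and $K_1$ nearest to $x$ and $x'$, and restrict $s$ and $s'$ to $(1,1+c^*h]$. By \textbf{(S2)} and $\varpi(1,1+h]\ge c^*h^{(d-1)/2}$, we obtain
\[
\lambda[t_*,t_*+h]\ge c^*h^{2L+d-1},\qquad0<h\le1 .
\]
Lemma \ref{l:edge} yields $\varepsilon\le C^*(\log N/N)^2$. By \eqref{e:outward}, with $\Sigma$ the sphere of radius $3L$, the bound on the oscillation extends to all of $\overline E$. Lemma \ref{l:geom} gives the last claim.
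\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate} \textup{(i)}]
Point masses have norm $1$. Hence $\E\|\P_n-P\|_*^2\le1/n$, and changing one observation changes $\|\P_n-P\|_*$ by at most $2/n$. McDiarmid's inequality gives
\begin{equation}\label{e:mcd}
\P\big(\|\P_n-P\|_*\ge n^{-1/2}+s\big)\le e^{-ns^2/2},\qquad s>0 .
\end{equation}
For $n\ge\max(16,L)$, it follows that $\|\P_n-P\|_*<n^{-1/4}$ with probability at least $1-e^{-\sqrt n/8}$. On this event, the list for $\cS(L)$ contains an admissible model. The selected model therefore belongs to $\cS(L)$, and its law is within $2n^{-1/4}$ of $P$. For large $n$, we have $2n^{-1/4}\le N^{-N}$ with $N=\lfloor1/(5b_n)\rfloor$, so Proposition \ref{p:stab} gives the probability bound. The almost sure bound follows from the Borel--Cantelli lemma. The bound in expectation follows because $\ell_a(\widehat K_n,K)\le n+L$ by \eqref{e:loss.bounds}.
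\end{proof}

\subsection{Proof of Theorem \ref{t:hyp}}

We write $\mathbf n_i$ for the outer normal of $M_i$.

\begin{proof}[Proof of \textup{(i)}]
By Theorem \ref{t:id}, we may assume that $D_0(M_1)=D_r(M_2)$ with $r\ge0$. If $r=0$, taking boundaries gives $M_1=M_2$. Let $r>0$, so that $\rho_2=r$ on $M_1$.

Take $x\in M_1$ and a nearest point $y\in M_2$. The ball $B(y,r)$ lies in $F_0(M_1)$ and has $x$ on its boundary, so $y=x-r\mathbf n_1(x)=:p(x)$. In particular, the nearest point is unique. The ball $B(x,r)$ lies in $D_0(M_2)$ and has $y$ on its boundary, so $x=y+r\mathbf n_2(y)$. Thus $p:M_1\to M_2$ is continuous and injective, and $\mathbf n_2\circ p=\mathbf n_1$.

Let $\eta>0$ be smaller than both reaches, and define
\[
\Psi(x,s):=x-s\mathbf n_1(x),\qquad (x,s)\in M_1\times(-\eta,r+\eta).
\]
For $s<0$, this point lies in $D_0(M_1)$ and its unique nearest point on $M_1$ is $x$. For $s\ge0$, it lies outside $D_0(M_1)$, its signed distance to $M_2$ is $r-s$, and its unique nearest point on $M_2$ is $p(x)$. Hence $\Psi$ is injective, and it is an open embedding by invariance of domain.

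The set $D_0(M_1)\cup\Psi(M_1\times(-\eta,r))$ is open and contained in $D_0(M_2)$, and its boundary lies in $p(M_1)\subset M_2$. Since $D_0(M_2)$ is connected, the two sets are equal. Taking boundaries gives $p(M_1)=M_2$. Finally, reparametrizing $s$ inside the collar $\Psi$ gives an ambient isotopy that moves $M_1$ to $M_2$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
By (i), the two hypersurfaces have the same normal lines, with the same numbers of feet. So we may label them as in (i). Suppose that $r>0$. Choose a line that is normal to $M_2$ at exactly one point, and translate both signals so that this point is the origin. Put $\theta_0=\mathbf n_2(0)$, $t_1=r$ and $t_2=0$. The line is then normal to $M_i$ only at $t_i\theta_0$.

Let $g\ge0$ be a smooth function on $S^{d-1}$ with $g(\theta_0)>0$ and small support, and put
\[
I_i(k):=\int g(\theta)\hat\mu_i(k\theta)\,d\theta=\iint g(\theta)e^{ik\ip{\theta}{y}}\mu_i(dy)\,d\theta .
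\]
The phase $\ip{\theta}{y}$ on $S^{d-1}\times M_i$ is critical exactly when $\theta$ is normal to $M_i$ at $y$ and $y\in\R\theta$. For $\theta=\theta_0$, this happens only at $y=t_i\theta_0$. In principal coordinates, the Hessian at that point is the direct sum of the blocks
\[
\begin{pmatrix}-t_i&1\\1&-\varkappa\end{pmatrix},
\]
where $\varkappa$ runs over the principal curvatures of $M_i$, taken positive for a sphere.

Each determinant $t_i\varkappa-1$ is negative. This is clear for $i=2$. For $i=1$, the set $F_0(M_2)$ contains $B(-\eta\theta_0,\eta)$. Hence $F_0(M_1)=F_r(M_2)$ contains $B(-\eta\theta_0,r+\eta)$, which touches $M_1$ at $r\theta_0$, and so $\varkappa\le1/(r+\eta)$. The critical point is therefore non-degenerate with signature zero. By compactness, it is the only one over the support of $g$ if that support is small enough. The method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{hormander} gives
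\[
I_i(k)=k^{1-d}\big(c_ie^{ikt_i}+O(1/k)\big),\qquad k\to\infty,
\]
with $c_i>0$.

On the other hand, integrating $\Gamma(ik;\theta,-\theta')=0$ against $g(\theta)g(\theta')$ shows that $I_1(k)\overline{I_2(k)}$ is real. Hence $\sin(kr)\to0$ as $k\to\infty$, which is impossible. We conclude that $r=0$ and $M_1=M_2$.

By Proposition \ref{p:key} (i), $U_1^1=qU_2^1$ on $D_0(M_1)$ for a constant $q>0$. These potentials are continuous on $\R^d$, because the densities are bounded. The function $U_1^1-qU_2^1$ thus vanishes on $M_1$ and solves $\Delta u=u$ inside, so it vanishes everywhere by the maximum principle. Applying $1-\Delta$ gives $\mu_1=q\mu_2$, and hence $\mu_1=\mu_2$. As $\hat\mu_1$ is analytic, it is non-zero on a dense set, and $\nu_1=\nu_2$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:hyprate} (i)}

The first lemma removes the logarithm from Proposition \ref{p:stab}.

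\begin{lemma}\label{l:hypstab}
If two models in $\cH(L)$, with supports $M_1$ and $M_2$, satisfy $\|P_1-P_2\|_*\le N^{-N}$, then $\ell_a(M_1,M_2)\le C^*N^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Put $E'=D_{a/2}(M_1\cup M_2)$. By Proposition \ref{p:stab}, after interchanging the indices if necessary, $\psi\ge-a/4$ on $\overline{E'}$. Then $\rho_1\le3a/4$ on $\partial E'$. Consequently, the closure of $E:=D_a(M_1)$, which is connected, lies in $E'$.

Let $x$ and $x'$ minimize and maximize $\psi$ on $\Sigma:=\partial E$, and put $\varepsilon=\psi(x')-\psi(x)$. By \eqref{e:outward}, $\psi(x)\le\psi\le\psi(x')$ on $\overline E$. In view of Lemma \ref{l:geom}, it suffices to prove $\varepsilon\le C^*N^{-2}$, and we may assume $\varepsilon>0$.

Every $w\in\Sigma$ has the form $y+a\mathbf n_1(y)$ with $y\in M_1$. With $e=\mathbf n_1(y)$, we have $\rho_1(w+ae)=\rho_1(w)+a$. Also $w+ae\in E$, because $\{\rho_1>a\}$ is connected near $w$. At $w=x$, the minimality of $\psi(x)$ gives
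\[
\rho_2(x+ae)\ge\rho_1(x+ae)+\psi(x)=\rho_2(x)+a .
\]
Thus, for both $(w,i)=(x,2)$ and $(w,i)=(x',1)$, there is a unit vector $e$ such that
\begin{equation}\label{e:extend}
\rho_i(w+ae)=\rho_i(w)+a .
\end{equation}

Fix one of these two pairs and write $\rho=\rho_i(w)$, so that $a/2\le\rho\le3L$. By \eqref{e:extend}, the point of $M_i$ nearest to $w$ is $y_0=w-\rho e$. For $y=y_0+v\in M_i$, we have
\[
\|w-y\|^2-\rho^2=\|v\|^2-2\rho\ip{v}{e}.
\]
Now \eqref{e:extend} implies $2(\rho+a)\ip{v}{e}\le\|v\|^2$, and \eqref{e:federer} implies $2\ip{v}{e}\ge-L\|v\|^2$. Therefore
\[
c^*\|y-y_0\|^2\le\|w-y\|-\rho\le C^*\|y-y_0\|^2,\qquad y\in M_i .
\]
By \textbf{(H2)}, the mass $\mu_i\{y:\|w-y\|\le\rho+h\}$ is comparable to $h^{(d-1)/2}$ for $0<h\le1$, and so is $\varpi(1,1+h]$. The measure $\lambda$ in \eqref{e:laplace} is built from exactly these two pairs $(w,i)$. It follows that
\[
c^*h^{2(d-1)}\le\lambda[t_*,t_*+h]\le C^*h^{2(d-1)},\qquad 0<h\le1 .
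\]
Proposition \ref{p:key} (ii), with $a/2$ in place of $a$, and the second assertion of Lemma \ref{l:edge} now give $\varepsilon\le C^*N^{-2}$.
\end{proof}

\begin{lemma}\label{l:gap}
There is $\epsilon_0=\epsilon_0(d,L)>0$ such that any two models in $\cH(L)$ with $\|P_1-P_2\|_*\le\epsilon_0$ have ambient isotopic supports.
\end{lemma}

\begin{proof}
Otherwise there are models $(\mu_i^j,\nu_i^j)\in\cH(L)$ such that $\|P_1^j-P_2^j\|_*\to0$ as $j\to\infty$, while the supports $M_1^j$ and $M_2^j$ are not ambient isotopic. Let $f_i^j$ be the signed distance to $M_i^j$. By the facts following \eqref{e:federer}, we may pass to a subsequence along which $f_i^j\to f_i$ locally uniformly and $\nabla f_i^j\to\nabla f_i$ locally uniformly on $\{|f_i|<1/(2L)\}$. There $\nabla f_i$ is locally Lipschitz and has unit length. Hence $M_i:=\{f_i=0\}$ is a compact $C^{1,1}$ submanifold, so it has positive reach, and it is the Hausdorff limit of $M_i^j$.

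The flow lines of $\nabla f_i$ in $\{|f_i|\le1/(4L)\}$ form a collar of $M_i$. For large $j$, the function $f_i^j$ is strictly increasing along these lines, and it has the sign of $f_i$ outside the interior of the collar. Thus $M_i^j$ is a continuous graph in the collar, and is ambient isotopic to $M_i$. In particular, no component of $M_i$ encloses another.

Along a further subsequence, $\mu_i^j$ converges weakly to some $\mu_i$, whose support is $M_i$ by \textbf{(H2)}. Passing to the limit in \eqref{e:low} shows that $\Gamma\equiv0$ for the pair $(\mu_1,\mu_2)$. By Proposition \ref{p:key} (i) and Theorem \ref{t:hyp} (i), $M_1$ and $M_2$ are ambient isotopic. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyprate} \textup{(i)}]
As in the proof of Theorem \ref{t:rate} (i), with probability at least $1-e^{-\sqrt n/8}$ the selected model belongs to $\cH(L)$ and its law is within $2n^{-1/4}$ of $P$. Apply Lemma \ref{l:gap}, and Lemma \ref{l:hypstab} with $N=\lfloor1/(5b_n)\rfloor$. The almost sure statement and the bound in expectation follow as before. If $L$ is known, select instead the first model in the list for $\cH(L)$ whose law is at distance less than $\epsilon_0/2$ from $\P_n$. By Lemma \ref{l:gap} and \eqref{e:mcd}, the isotopy type is wrong with probability at most $e^{-cn}$ for large $n$.
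\end{proof}

\subsection{Proof of Theorems \ref{t:rate} (ii) and \ref{t:hyprate} (ii)}

Let $N=\lceil3/b_n\rceil$, with $n$ large. Suppose that $\mu_+$ and $\mu_-$ are probability measures with supports $K_\pm\subset\bar B(0,2)$ and with the same moments of all degrees less than $N$. Put $w=\mu_+-\mu_-$, and identify $\gamma$ with its density. By the Cauchy--Schwarz inequality,
\[
\|w*\gamma\|_{L^1}^2\le\int\frac{(w*\gamma)^2}{\gamma}\,dx=\iint e^{\ip{y}{y'}}w(dy)\,w(dy')\le4\sum_{j\ge N}\frac{4^j}{j!}\le n^{-2}.
\]
Convolution with $\nu_0$ does not increase the $L^1$ norm. The laws of the two samples of size $n$ are therefore within total variation distance $1/2$. By \eqref{e:loss.bounds},
\[
\ell_a(\widetilde K_n,K_+)+\ell_a(\widetilde K_n,K_-)\ge\tfrac12\osc(h_{K_+}-h_{K_-}).
\]
Le Cam's two-point argument shows that one of the two risks is at least $\frac18\osc(h_{K_+}-h_{K_-})$. It remains to construct suitable pairs.

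\begin{proof}[Proof of Theorem \ref{t:rate} \textup{(ii)}]
We work on the first coordinate axis. Put $\varepsilon=(\log N/(4N))^2$. Let $l_0,\dots,l_N$ be the Lagrange basis polynomials for the nodes $x_j=\cos(j\pi/N)$, and let $T_N$ be the Chebyshev polynomial. The signed measure
\[
w:=N^{-1}\Big(\delta_{1+\varepsilon}-\sum_{j=0}^Nl_j(1+\varepsilon)\,\delta_{x_j}\Big)
\]
annihilates all polynomials of degree at most $N$. The signs of $l_j(1+\varepsilon)$ alternate, so
\[
\sum_j|l_j(1+\varepsilon)|=T_N(1+\varepsilon)\le e^{N\sqrt{2\varepsilon}}\le N^{1/2}.
\]
The positive and negative parts $w^\pm$ therefore have the same mass $q\le1/2$. Let $\mu_\pm$ be the sum of $w^\pm$ and $1-q$ times the uniform law on $[-1,1]$.

The atom of $\mu_+$ at $1+\varepsilon$ has mass $1/N\ge2\varepsilon$. Hence $\mu_\pm(B(x,s))\ge s/8$ for $x\in K_\pm$ and $s\le1$, and both models lie in $\cS(L)$ for large $L$. As $K_-=[-1,1]$ and $K_+=K_-\cup\{1+\varepsilon\}$, we have $\osc(h_{K_+}-h_{K_-})=\varepsilon$. This is of order $b_n^2(\log\log n)^2$.
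\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyprate} \textup{(ii)}]
Let $g(x)=\operatorname{Re}(x_1+ix_2)^N$, and let $\mu_\pm$ be the image of the uniform law on $S^{d-1}$ under
\[
x\mapsto\big(1\pm c_2N^{-2}g(x)\big)x .
\]
On $\bar B(0,1)$, this map differs from the identity by $O(c_2)$ in the $C^2$ norm, uniformly in $N$. Fix a small $c_2=c_2(d)\in(0,1)$. By Taylor's formula and \eqref{e:federer}, the supports are then hypersurfaces with reach bounded below independently of $N$. The map is uniformly bi-Lipschitz, which gives \textbf{(H2)}. So both models lie in $\cH(L)$ for large $L$.

Let $O_\varphi$ be the rotation by $\varphi$ in the first two coordinates. The measure $\mu_+$ is invariant under $O_{2\pi/N}$, and $O_{\pi/N}$ interchanges $\mu_+$ and $\mu_-$. If $p$ is a polynomial of degree less than $N$, then $\varphi\mapsto\int p\circ O_\varphi\,d\mu_+$ is a trigonometric polynomial of degree less than $N$ with period $2\pi/N$. It is therefore constant, and the moments match.

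Finally, for the first unit vector $e_1$ we have $h_{K_+}(e_1)\ge1+c_2N^{-2}$. If $x\in S^{d-1}$ and $g(x)<0$, then $x_1\le\cos(\pi/(2N))\le1-N^{-2}$. Hence $h_{K_-}(e_1)\le1$. The rotation $O_{\pi/N}$ changes the sign of $h_{K_+}-h_{K_-}$, so $\osc(h_{K_+}-h_{K_-})\ge2c_2N^{-2}$. This is of order $b_n^2$.
\end{proof}

\end{document}
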